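# Re-entrant and Double Re-entrant Phase Transitions of the Blume–Emery–Griffiths Model on Hypercubic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the nearest-neighbour Blume–Emery–Griffiths (BEG) model with repulsive biquadratic coupling is re-entrant on $\mathbb Z^\nu$ for every $\nu\ge3$. For $\nu\ge4$, the ferromagnetic sequences $Q\to F\to Q$ and $Q\to F\to Q\to F$ occur in explicit intervals of $K/J$. These intervals contain $(-1,-0.9]$ for every $\nu\ge4$ and $(-1,-0.5]$ for every $\nu\ge7$. The lowest transition of the double sequence is discontinuous. The point $K/J=-1$, $D=0$ is magnetized at low temperature for all $\nu\ge4$, which improves the known range $\nu\ge89$. On the simple cubic lattice, for every $K/J<-1$ and small negative $D/J$, the Gibbs state is unique at low and at high temperature but not at an intermediate one.

## 1. Introduction

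The BEG model [1] is a spin-1 system first used to describe helium mixtures. In units of the ferromagnetic bilinear coupling, its Hamiltonian on $\mathbb Z^\nu$ is

$$H=-\sum_{\langle xy\rangle}s_xs_y-k\sum_{\langle xy\rangle}s_x^2s_y^2-d\sum_x s_x^2,\qquad s_x\in\{-1,0,1\},\tag{1}$$

where $k=K/J$ and $d=D/J$. For $k<0$, its phase diagram has been studied by mean-field theory [2], the Bethe and pair approximations [3–5], and the renormalization group [6]. Seferoğlu and Kutlu [7] simulated an $18^3$ lattice with $-1\le k\le0$. They found re-entrant and double re-entrant ferromagnetism near the ground-state phase boundary.

Much less has been proved. On the square lattice, Lima [8] showed that the Gibbs state is unique at all temperatures when $k\le-1$ and $d\le0$. He raised the question of re-entrance in higher dimensions, near the half-line $k<-1$, $d=0$ and near its endpoint $(-1,0)$, called the FAD point. He also determined the low-temperature states on the ferromagnetic ground-state boundary [9].

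At zero temperature, the FAD point is the Widom–Rowlinson lattice gas of activity one [10]. This gas is ordered in high dimensions [11], and the explicit range reported in [9] is $\nu\ge89$. The sharpest results on ordering in the related hard-core gas [12,13] also concern large $\nu$. We know of no earlier proof of re-entrance for (1) with $k<0$ on a hypercubic lattice.

This paper gives such a proof, with explicit dimensions and couplings. The infrared bound of Fröhlich, Simon and Spencer [14] is unavailable, because reflection positivity through bonds fails at the temperatures concerned. We use only reflections in planes of sites, both axial and diagonal. These reflections and their spectral representation are classical [15,16]. We combine them with the FKG inequality and, for $k<-1$, with an entropy estimate in the spirit of Kahn [17].

Sec. 2 describes the model and proves a bound on the nearest-neighbour correlation. Sec. 3 states and proves the results, and Sec. 4 lists what remains open.

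## 2. Model

### 2.1. Weights and Gibbs states

At temperature $T$, a configuration has weight $\prod_x z^{s_x^2}\prod_{\langle xy\rangle}w(s_x,s_y)$. Here $w$ is symmetric, $w(0,\cdot)=1$, $w(\pm,\pm)=a$, $w(\pm,\mp)=b$, and

$$a=e^{(1+k)/T},\qquad b=e^{-(1-k)/T},\qquad z=e^{d/T}.\tag{2}$$

We also allow $b=0$. The Widom–Rowlinson gas is the case $a=1$, $b=0$.

When $b\le1\le a$, that is, $|k|\le1$, the FKG inequality holds, and it still holds after some spins are fixed [18]. There are then maximal and minimal Gibbs states $\mu^\pm$. The spontaneous magnetization $M=\mu^+(s_0)$ vanishes exactly when the Gibbs state is unique. For these facts and the standard theory of Gibbs states, see [19,20].

### 2.2. The return probability

Let $r_\nu$ be the probability that simple random walk on $\mathbb Z^\nu$ returns to its starting point. With $\gamma(p)=\nu^{-1}\sum_i\cos p_i$,

$$W_\nu:=\frac1{1-r_\nu}=\int_{[-\pi,\pi]^\nu}\frac{1}{1-\gamma(p)}\frac{dp}{(2\pi)^\nu}.$$

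The tabulated values [21] give the following upper bounds.

| $\nu$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $r_\nu\le$ | 0.3406 | 0.1933 | 0.1352 | 0.1048 | 0.0859 | 0.0730 |

**Lemma 1.** *For $\nu\ge4$, $r_\nu\le1/(2\nu-3)$.*

*Proof.* The table covers $\nu\le8$. Let $J_n$ be the mean of $\gamma^{2n}$. Then $W_\nu=\sum_{n\ge0}J_n$, $J_1=1/(2\nu)$ and $J_2\le3/(4\nu^2)$. Integration by parts and $\sum_i\sin^2p_i\le\nu(1-\gamma^2)$ give

$$\nu J_n\le(2n-1)(J_{n-1}-J_n).$$

Summing over $n\ge3$ yields $(\nu-2)\sum_{n\ge3}J_n\le5J_2$. Hence, for $\nu\ge9$,

$$W_\nu-1\le\frac1{2\nu}+\frac{3(\nu+3)}{4\nu^2(\nu-2)}\le\frac1{2\nu-4},$$

which is the claim. ∎

### 2.3. A bound on the nearest-neighbour correlation

Consider the reflections $x_1\mapsto-x_1$ and $x_1\leftrightarrow x_2$, with closed half-spaces $\{x_1\ge0\}$ and $\{x_1\ge x_2\}$. Call $G:\mathbb Z^\nu\to\mathbb R$ *admissible* if:

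- $G$ is positive definite, invariant under signed permutations of the coordinates, and tends to zero at infinity;
- for each of the two reflections $\theta$, and every finitely supported real $\varphi$ in its closed half-space,

$$\sum_{x,y}\varphi(x)\varphi(y)\,G(x-\theta y)\ge0.\tag{3}$$

**Proposition 2.** *If $\nu\ge3$ and $G$ is admissible, then $G(e_1)\le r_\nu G(0)$.*

*Proof.* Write $G(x)=\int e^{ip\cdot x}\hat G(dp)$. The positive measure $\hat G$ has no atoms, since $G\to0$. Put

$$\omega(p)=\sum_i(1-\cos p_i),\qquad \psi(dp)=\omega(p)^2\hat G(dp),\qquad\Gamma(x)=\int e^{ip\cdot x}\psi(dp).$$

Multiplication by $\omega$ enlarges the support of $\varphi$ by one lattice step and commutes with $\theta$. Thus $\Gamma$ satisfies (3) for $\varphi$ supported in the *open* half-space. Since $\Gamma$ is bounded, this extends to summable $\varphi$.

*Step 1: a convex function.* For $t\ge0$, let $g(p)=e^{t\cos p}/I_0(t)$, where $I_0$ is the modified Bessel function. This is a probability density for $dp/2\pi$. Parametrize it by the mean $m=m(t)\in[0,1)$ of $\cos p$, and set

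$$\Psi(m)=\int\prod_{i=1}^\nu g(p_i)\,\psi(dp).$$

We claim that $\Psi$ is convex. With primes denoting $m$-derivatives, symmetry gives

$$\Psi''=\nu(\nu-1)\int g'(p_1)g'(p_2)\prod_{i\ge3}g(p_i)\,d\psi+\nu\int g''(p_1)\prod_{i\ge2}g(p_i)\,d\psi.\tag{4}$$

The function $g'$ has mean zero, so $g'(p)=\sum_{n\ge1}\alpha_n\cos np$. Let $v$ be the real summable sequence of Fourier coefficients of $\prod_{i\ge3}g(p_i)^{1/2}$. Apply the diagonal inequality for $\Gamma$ to

$$\varphi(x)=\alpha_{x_1}\mathbf 1_{\{x_1\ge1,\ x_2=0\}}\,v(x_3,\dots,x_\nu).$$

Here $x-\theta y=(x_1,-y_1,x_3-y_3,\dots)$, and $\psi$ is even in each coordinate. The resulting nonnegative sum is therefore exactly the first integral in (4).

For the second integral, let $\Gamma_n=\int\cos(np_1)\prod_{i\ge2}g(p_i)\,d\psi$. Use the axial inequality with a test function whose transverse Fourier transform is $\prod_{i\ge2}g(p_i)^{1/2}$. It shows that the matrix $(\Gamma_{n+n'})_{n,n'\ge1}$ is positive semidefinite. As $\Gamma_n$ is bounded, Hamburger's theorem gives

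$$\Gamma_n=\int_{[-1,1]}\lambda^{n-2}\sigma(d\lambda),\qquad n\ge2,$$

with $\sigma$ a finite positive measure.

The function $g''$ is orthogonal to $1$ and $\cos p$, so $g''=\sum_{n\ge2}\beta_n\cos np$. Differentiation shows that $g''/g$ is a quadratic in $c=\cos p$ with positive leading coefficient. By the orthogonality, it has two distinct roots in $(-1,1)$.

For $|\lambda|<1$, the Poisson kernel $P_\lambda=(1-\lambda^2)/(1+\lambda^2-2\lambda c)$ is convex in $c$. Let $\ell$ be the affine function of $c$ that agrees with $P_\lambda$ at the two roots. Then $(P_\lambda-\ell)g''\ge0$, and

$$\sum_{n\ge2}\beta_n\lambda^n=\int(P_\lambda-\ell)\,g''\,\frac{dp}{2\pi}\ge0.$$

By continuity, $\sum_{n\ge2}\beta_n\lambda^{n-2}\ge0$ on $[-1,1]$. The second integral in (4) equals $\sum\beta_n\Gamma_n$, so it is nonnegative. This proves the claim.

*Step 2: the limit $m\to1$.* We prove by induction on $\nu\ge2$ that every admissible $G$ satisfies

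$$\hat G(|p|\le\delta)\le C\delta^{\nu-2}.\tag{5}$$

This is trivial for $\nu=2$. For $\nu\ge3$, the restriction of $G$ to $\{x_\nu=0\}$ is admissible in dimension $\nu-1$, and its spectral measure is a marginal of $\hat G$. Hence $\hat G(|p|\le\delta)\le C\delta^{\nu-3}$.

Let $j(t)=e^{-t}I_0(t)$. Then $\prod_i g(p_i)=e^{-t\omega}/j^\nu$ and $j'/j=m-1$. Moreover $\omega\asymp|p|^2$, and for large $t$ we have $j\asymp t^{-1/2}$ and $1-m\asymp t^{-1}$. It follows that

$$\Psi\le Ct^{\nu/2-2}\int e^{-t\omega/2}\,d\hat G\le C't^{-1/2}\longrightarrow0.$$

So $\Psi$ is convex and vanishes at $m=1$. Consequently

$$u(t):=\frac{\Psi(m(t))}{1-m(t)}\quad\text{is nonincreasing in }t.$$

In particular $u$ is bounded, so $\int\omega^2e^{-t\omega}d\hat G\le Ct^{-\nu/2-1}$ for large $t$. Taking $t=\delta^{-2}$ gives $\hat G(\delta/2<|p|\le\delta)\le C\delta^{\nu-2}$. Summing over dyadic shells proves (5).

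*Step 3: conclusion.* The function $f(t)=-\frac{d}{dt}j(t)^\nu$ is a probability density on $(0,\infty)$, with mean $\int_0^\infty j^\nu dt=W_\nu/\nu$. Also

$$A(t):=\int\omega^2e^{-t\omega}\,d\hat G=u(t)f(t)/\nu.$$

Since $u$ is nonincreasing, Chebyshev's integral inequality gives

$$G(0)=\int_0^\infty tA(t)\,dt\le\frac{W_\nu}{\nu}\int_0^\infty A(t)\,dt=W_\nu\,[G(0)-G(e_1)].$$

This is the assertion. ∎

**Corollary 3.** *Let $\nu\ge3$. Suppose that the Gibbs state is unique, and put $\rho=\langle s_0^2\rangle$. Then*

$$\langle s_0s_{e_1}\rangle\le r_\nu\,\rho,\tag{6}$$

$$\rho^2-\langle s_0^2s_{e_1}^2\rangle\le r_\nu\,\rho(1-\rho).\tag{7}$$

*Proof.* The unique state is mixing and has all the symmetries of the model. It is also the limit of the free-boundary states on centred cubes. In such a cube no bond joins the two sides of either mirror, so the sides are conditionally independent given the spins on the mirror. Thus, for a function $\Phi$ of one closed half,

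$$\langle\Phi\cdot\theta\Phi\rangle=\big\langle E(\Phi\mid\text{mirror})^2\big\rangle\ge0.$$

Both reflections preserve the parity of a site. The covariance functions of the fields $s_x$ and $(-1)^{x_1+\dots+x_\nu}(s_x^2-\rho)$ are therefore admissible. Apply Proposition 2 to each. ∎

## 3. Results and discussion

For $|k|\le1$ we follow [3,7] and write $F$ for $M>0$ and $Q$ for $M=0$. Arrows indicate decreasing temperature. For $-1\le k\le0$, the ground state is ferromagnetic if $d>d_0$ and identically zero if $d<d_0$, where

$$d_0=-\nu(1+k).$$

Define

$$k_4=-0.9,\qquad k_5=-0.7,\qquad k_6=-0.6,\qquad k_\nu=-0.5\quad(\nu\ge7).$$

**Theorem 4.** *Let $\nu\ge4$ and $-1\le k\le k_\nu$. There are $T_*>0$ and $\delta>0$ with the following properties.*

**(a)** *Re-entrance, $Q\to F\to Q$. If $d_0-\delta<d<d_0$, then $M(T_*)>0$, while $M=0$ at all sufficiently low and all sufficiently high temperatures.*

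**(b)** *Double re-entrance, $Q\to F\to Q\to F$. If $k>-1$ and $d_0<d<d_0+\delta$, then $M=0$ at all sufficiently high temperatures, $M(T_*)>0$, $M(T_1)=0$ for some $T_1<T_*$, and $M>0$ at all sufficiently low temperatures. At the lowest transition, $M$ jumps by at least $4/5$.*

**(c)** *At the FAD point $k=-1$, $d=0$, we have $M>0$ at all sufficiently low temperatures, including $T=0$.*

*Moreover, let $k_\infty\approx-0.187$ be the root of $(1+k)e^{(3-k)/2}=4$ in $(-1,0)$. For each $k\in(-1,k_\infty)$, statements (a) and (b) hold in all sufficiently high dimensions.*

The second theorem includes the simple cubic lattice.

**Theorem 5.** *Let $\nu\ge3$ and $k<-1$. At $d=0$ there are several Gibbs states at every sufficiently low positive temperature. Furthermore, there are $T_*>0$ and $\delta>0$ such that, for $-\delta<d<0$, there are several Gibbs states at $T_*$, and exactly one at all sufficiently low and all sufficiently high temperatures.*

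### 3.1. A sufficient condition for ferromagnetism

**Proposition 6.** *Let $\nu\ge3$, $0\le b\le1\le a$, $a+b\le2$, $r\ge r_\nu$ and $a-b>r(a+b)$. Then $M>0$ whenever*

$$z>z_*(a,b,r):=\frac{r}{a-b-r(a+b)}\left[1+r\,\frac{2-a-b}{a-b}\right]^{2\nu-1}.\tag{8}$$

*Proof.* Suppose that $M=0$, and let $\mu$ be the unique Gibbs state. Fix adjacent sites $x,y$. Let $X$, $P$ and $N$ be the probabilities that $(s_x,s_y)$ equals $(+,0)$, $(+,+)$ and $(+,-)$, each divided by the probability of $(0,0)$. Write $c=a+b$.

Put $U_x^\pm=z\prod_{v\sim x,\,v\ne y}w(\pm,s_v)$, and define $U_y^\pm$ symmetrically. The functions $U^+$ are increasing and the functions $U^-$ are decreasing. Let $\mu_2=\mu(\cdot\mid s_x=s_y=0)$. The Gibbs equations give $X=\mu_2(U_x^\pm)=\mu_2(U_y^\pm)$. Together with FKG, they give

$$P=a\,\mu_2(U_x^+U_y^+)\ge aX^2,\qquad N=b\,\mu_2(U_x^+U_y^-)\le bX^2.\tag{9}$$

Similarly, with $\mu_1=\mu(\cdot\mid s_x=0)$,

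$$\frac{X+P+N}{1+2X}=\frac{\mu(s_x=+)}{\mu(s_x=0)}=z\,\mu_1\Big(\prod_{v\sim x}w(+,s_v)\Big)\ge z\left(\frac{1+cX}{1+2X}\right)^{2\nu}.\tag{10}$$

Inequality (6) implies $P-N\le r(X+P+N)$. Combined with (9), this has two consequences:

$$X\le X_*:=\frac r{a-b-rc},\qquad(1-r)(X+P+N)\le X+2N\le X(1+2bX).$$

Substituting the second into (10) gives

$$z\le\frac{1+2bX}{1-r}\cdot\frac X{1+cX}\cdot\left(\frac{1+2X}{1+cX}\right)^{2\nu-1}.$$

Each factor is nondecreasing in $X$, because $c\le2$. At $X=X_*$ we have $1+2bX_*=(1-r)(1+cX_*)$ and $X_*/(1+cX_*)=r/(a-b)$. The right side therefore equals $z_*$ there, and $z\le z_*$. ∎

### 3.2. Ferromagnetism on the line $d=d_0$

On this line $z=a^{-\nu}$, so condition (8) reads

$$R:=a^\nu z_*(a,b,r)<1.$$

We verify it at some temperature $T_*$ for each $k$ in Theorem 4. We use the following elementary fact:

$$(B+1/r)\ln(1+\alpha r)\ \text{ increases with }r>0\ \text{ if }0<\alpha\le2B.\tag{11}$$

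It follows by differentiating and using $\ln(1+x)\le x(1+x/2)/(1+x)$.

*The case $k=-1$.* Here $a=1$, and $b\to0$ as $T\to0$. Take $r=1/(2\nu-3)\le1/5$. By (11),

$$z_*(1,0,r)=\frac r{1-r}(1+r)^{2+1/r}\le\frac14\left(\frac65\right)^7<0.9.$$

Hence $R<1$ for all small $T\ge0$. This proves Theorem 4(c).

*The case $-1<k\le k_\nu$.* Choose $T_*=(1+k)/\ln a$, with $a$ from the table below. Then $b=a^{-(1-k)/(1+k)}$, which increases with $k$. The last column is an upper bound for $R$ at $b=b_0$, obtained by substitution into (8).

| $\nu$ | $r$ | $a$ | $b$ at $k=k_\nu$ | $b_0$ | $R$ at $b_0$ |
|---|---|---|---|---|---|
| 4 | 0.1933 | 1.2 | $a^{-19}$ | 0.032 | 0.997 |
| 5 | 0.1352 | 1.22 | $a^{-17/3}$ | 0.33 | 0.975 |
| 6 | 0.1048 | 1.2 | $a^{-4}$ | 0.49 | 0.962 |
| 7 | 0.0859 | 1.2 | $a^{-3}$ | 0.58 | 0.975 |
| 8 | 0.0730 | 1.17 | $a^{-3}$ | 0.63 | 0.937 |
| $\ge9$ | $1/(2\nu-3)$ | $1+5r/2$ | $a^{-3}$ | $1-11r/2$ | 0.996 |

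In every row, $b\le b_0$ for all $k\le k_\nu$. For the last row, note that $\ln(a^3b_0)$ is concave in $r$, vanishes at $r=0$, and is positive at $r=1/15$. In that row,

$$R=\frac{(1+5r/2)^{(3+1/r)/2}\,(1+3r/8)^{2+1/r}}{6+3r}.$$

For $\nu=9$ this is below $0.983$. For $\nu\ge10$, (11) bounds the numerator by its value at $r=1/17$, which is below $5.97$.

It remains to check that lowering $b$ does not increase $R$. With $y=1/(a-b)$,

$$z_*=\frac{ry}{1+r-2ray}\,\big[1+r-2r(a-1)y\big]^{2\nu-1}.$$

The first factor has logarithmic derivative at least $1$ with respect to $\ln y$. So $z_*$ is nondecreasing in $y$ wherever $4\nu r(a-1)y\le1+r$. In every row, the left side is below $0.8$ for $b\le b_0$. Thus $R<1$ throughout the stated range of $k$.

*Large $\nu$.* Fix $k\in(-1,0)$, and take $1/T_*=\tau/(2\nu)$ with $\tau>1$, and $r=1/(2\nu-3)$. The hypotheses of Proposition 6 hold for large $\nu$, and

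$$R\longrightarrow\frac{e^{\tau(1+k)/2-k}}{2(\tau-1)}.$$

At $\tau=1+2/(1+k)$ the limit is $(1+k)e^{(3-k)/2}/4$. This is below one for $k<k_\infty$.

In all these cases, Proposition 6 gives

$$M(T_*)>0\qquad\text{for every }d>d_0+T_*\ln R,\qquad\text{where }\ln R<0.\tag{12}$$

### 3.3. Completion of the proof of Theorem 4

At high temperature, Dobrushin's criterion gives uniqueness for any fixed $k$ and $d$.

If $k\le-1$, then $a,b\le1$. A spin is therefore nonzero with conditional probability at most $2z$, whatever its neighbours are. Dobrushin's criterion then also gives

$$\text{uniqueness for }k\le-1\text{ and }4\nu e^{d/T}<1.\tag{13}$$

Together with (12), this proves (a) for $k=-1$.

Now let $-1<k<0$. At $d=d_0$, the periodic ground states are the three constant configurations, and the Peierls condition holds [9]. Pirogov–Sinai theory [19, Ch. 7; 22] gives $\varepsilon,T_0>0$ and truncated pressures $P_0$ and $P_+=P_-$. They are defined for $T<T_0$ and $|d-d_0|<\varepsilon$, are continuous in $d$, and have these properties:

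- The extremal translation-invariant Gibbs states correspond to the labels $q\in\{0,+,-\}$ that maximize $P_q$.
- In the state with label $q$, each spin equals $q$ with probability greater than $9/10$.
- As $T\to0$, $P_+-P_0=(d-d_0)/T+o(1)$.

In this range, therefore, $M=0$ if $P_0>P_+$, and $M>4/5$ otherwise. For fixed $d\ne d_0$ and $T\to0$, the sign of $d-d_0$ decides between the two. This and (12) prove (a). They also give the low-temperature $F$ phase in (b).

Theorem B(i) of [9] states that, for $d=d_0$, $-1<k<3$ and sufficiently low $T$, the zero phase is the only Gibbs state. Choose such a temperature $T_1<\min(T_0,T_*)$. Then $P_0>P_+$ at $(T_1,d_0)$. By continuity, the same holds at $(T_1,d)$ for $d$ near $d_0$, so $M(T_1)=0$.

Finally, on $(0,T_1]$ the magnetization takes no value in $(0,4/5]$. It therefore jumps by at least $4/5$ at $\inf\{T:M(T)=0\}$. This proves (b). ∎

### 3.4. Proof of Theorem 5

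We first show that there is $\eta>0$ such that the Gibbs state is not unique whenever

$$0<a,b<\eta,\qquad|z-1|<\eta.\tag{14}$$

Suppose otherwise. Then there are unique Gibbs states $\mu_n$ with parameters $(a_n,b_n,z_n)\to(0,0,1)$. Let $\mu$ be a subsequential limit. It has all the lattice symmetries.

Call a site occupied if its spin is nonzero, and put $\rho=\mu(s_0^2)$. The single-site Gibbs equations pass to the limit. Under $\mu$, the spin $s_0$ vanishes if a neighbour is occupied, and is otherwise uniform on its three values. Hence adjacent sites are never both occupied, and

$$\mu(\text{no neighbour of }0\text{ is occupied})=3\rho/2.\tag{15}$$

Passing to the limit in (7) gives $\rho\le r_\nu(1-\rho)$. Since $r_\nu\le0.3406$,

$$\rho<0.255.\tag{16}$$

We contradict this with an entropy estimate. Keeping only configurations that vanish on the odd sublattice shows that the pressure is at least $\frac12\ln(1+2z_n)$. Since $\ln w\le0$, the variational principle bounds the specific entropy $h$ from below:

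$$h(\mu_n)\ge\tfrac12\ln(1+2z_n)-\mu_n(s_0^2)\ln z_n.$$

By upper semicontinuity, $2h(\mu)\ge\ln3$.

For an upper bound, apply the chain rule in a large box. Reveal first the odd spins in lexicographic order, and then the even spins. By (15), each even site away from the boundary contributes at most $\frac32\rho\ln3$.

Among the six sites $\pm e_1,\pm e_2,\pm e_3$, the site $e_1$ comes last in lexicographic order. Let $\mathcal H$ be the conditional entropy of the occupation of $e_1$ given the occupations of the other five. By translation invariance, each odd site away from the boundary contributes at most $\mathcal H+\rho\ln2$. Thus

$$\ln3\le\left(\tfrac32\ln3+\ln2\right)\rho+\mathcal H.\tag{17}$$

Conditional entropy is at most the expected logarithmic loss of any prediction rule. When $i$ of the other five sites are occupied, predict occupation with probability $q_i$, where

$$(q_0,\dots,q_5)=(0.10,\ 0.30,\ 0.38,\ 0.41,\ 0.43,\ 0.44).$$

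The symmetries of $\mu$ permute the six sites transitively, so we may average over the site being predicted. If $n$ is the number of occupied sites among the six, this gives $\mathcal H\le\mu(L_n)$, where

$$L_n=-\frac n6\ln q_{n-1}-\Big(1-\frac n6\Big)\ln(1-q_n).$$

Terms with zero coefficient are omitted. The values, rounded upwards, are as follows.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $L_n\le$ | 0.106 | 0.682 | 0.721 | 0.748 | 0.782 | 0.800 | 0.821 |

They satisfy

$$L_n\le0.66+0.031\,n-0.554\cdot\mathbf 1_{\{n=0\}}.$$

The mean of $n$ is $6\rho$, and $\mu(n=0)\ge3\rho/2$ by (15). Hence $\mathcal H\le0.66-0.645\rho$. Now (17) gives

$$1.0986\le0.66+1.6961\,\rho,\qquad\text{so}\qquad\rho>0.258.$$

This contradicts (16), and proves non-uniqueness under (14).

For $k<-1$, both $a$ and $b$ tend to zero as $T\to0$. At $d=0$, condition (14) therefore holds at every sufficiently low temperature. Fix one such temperature $T_*$. Then (14) still holds at $T_*$ for small $|d|$. For each fixed $d<0$, uniqueness at low temperature follows from (13), and at high temperature from Dobrushin's criterion. ∎

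### 3.5. Comparison with earlier results

Theorem 4 establishes for $\nu\ge4$ both sequences that were observed numerically for $\nu=3$ in [7]. The discontinuity of the lowest transition agrees with [3,7].

With $r$ replaced by $1/(2\nu-1)$, the curve $z=z_*$ is the instability line of the paramagnetic solution in the Bethe approximation. Proposition 6 thus turns the Bethe condition into a rigorous one by substituting the return probability for $1/(2\nu-1)$. The two numbers are asymptotically equal as $\nu\to\infty$. Accordingly, $k_\infty$ is the coupling at which the mean-field instability line just reaches $d=d_0$.

The question raised in [8] is answered affirmatively near the half-line $k<-1$, $d=0$ for all $\nu\ge3$, and at $k=-1$ for all $\nu\ge4$. By the uniqueness theorem of [8], both statements fail for $\nu=2$. The range of dimensions in Theorem 5 is therefore optimal.

## 4. Conclusion

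For $\nu\ge4$, the BEG model is re-entrant for every $k\le k_\nu$, and doubly re-entrant for $-1<k\le k_\nu$. On the simple cubic lattice it is re-entrant for every $k<-1$.

We have not proved ferromagnetic re-entrance for $\nu=3$ in the window $-1\le k\le0$ simulated in [7]. There Proposition 6 orders the Widom–Rowlinson gas for $z\ge2.24$, whereas $z=1$ would be needed. The low-temperature arguments of Sec. 3.3 do apply for $\nu=3$, so the missing step is ferromagnetism near one point of the line $d=d_0$ at positive temperature.

The theorems give lower bounds on the number of transitions. They do not determine the order of the upper transitions, or the type of the multicritical point at $k=-0.5$. In Theorem 5 the intermediate phase is expected to be antiquadrupolar, but only the non-uniqueness of the Gibbs state is proved.
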